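\documentclass{amsart}
\usepackage{amssymb}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\N{\mathbb{N}}
\newcommand\Z{\mathbb{Z}}
\newcommand\1{\mathbf{1}}
\newcommand\Ann{\mathcal{A}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Div}{div}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[The fundamental solution via a Neumann series]{The fundamental solution
for higher-order elliptic systems via a Neumann series}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Barton's theorem on the existence and size of the
fundamental solution for elliptic systems of any even order with bounded
measurable coefficients. We expand the Newton potential in a Neumann series,
built from bounded multiplications and one constant-coefficient singular
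integral, and estimate its kernel term by term. The proof uses no local
regularity estimate for solutions and no auxiliary operator of higher order.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns elliptic systems in $\R^d$, $d\geq 2$, whose operator has
the form
\begin{equation*}
(Lu)_j=(-1)^m\sum_{k=1}^N\sum_{|\alpha|=|\beta|=m}
\partial^\alpha(A^{jk}_{\alpha\beta}\,\partial^\beta u_k),
\qquad 1\leq j\leq N.
\end{equation*}
The coefficients are complex, bounded and measurable, and satisfy a G\r{a}rding
inequality. The Newton potential $\Pi^LF$ is the finite-energy solution to
$Lu=\Div_m F$, where $\Div_mF=(-1)^m\sum_{|\alpha|=m}\partial^\alpha F_\alpha$.
The fundamental solution is a matrix-valued function $E^L(x,y)$ whose
derivatives furnish the integral kernel of~$\Pi^L$.

For a single real equation of second order, the fundamental solution goes back
to \cite{LitSW63,GruW82}. Second-order systems were treated in \cite{HofK07}
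and \cite{Ros13} under the respective assumptions that solutions are locally
H\"older continuous and locally bounded. Such assumptions can fail. In
\cite[Section~5.4]{Bar16}, Barton removed them: she showed that $E^L$ exists for
all $m$, $N$ and $d\geq2$, and that its derivatives obey scale-invariant integral
estimates. Our purpose is to give a simpler proof of that theorem, which is
stated in full as Theorem~\ref{thm:main} below.

The proof in \cite{Bar16} begins with higher-order versions of the Caccioppoli
inequality and of Meyers's reverse H\"older inequality. When $2m>d$, Morrey's
inequality then yields a preliminary kernel, which is estimated as a solution in
each variable and renormalized one derivative at a time. The case $2m\leq d$ is
deduced from the result for $\Delta^ML\Delta^M$ with $M$ large. Barton and Duffy
\cite{BarD23} follow the same plan for operators with lower-order terms. For
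symmetric second-order systems, Conlon, Giunti and Otto \cite{ConGO17} gave a
different construction, also valid in domains. They add a small term of high
order to~$L$, prove an interior estimate for families of solutions, and pass to
the limit.

We will need none of these steps. Let $Q$ be the orthogonal projection onto
$m$th-order gradients. For a suitable $t>0$ the operator $K=Q(I-tA)Q$ has norm at
most $\kappa<1$ on $L^p$ for $p$ near~$2$, and
\begin{equation*}
\nabla^m\Pi^L=t\sum_{n=0}^\infty K^nQ.
\end{equation*}
If $K^n$ carries a function from a ball to the exterior of a larger ball, then
one of its $n$ factors must cross a gap of width about $1/n$. Across such a gap
the kernel of $Q$ is smooth, so this factor is a sum of rank-one operators of
total size $O(n^{2d+1})$. The remaining factors contribute $\kappa^{n-1}$, and
the series of kernels converges. Derivatives of lower order are obtained by
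composing with fractional integrals. The same argument gives the estimates for
all orders and dimensions.

Several ingredients are borrowed. Solving an elliptic equation by a Neumann
series and interpolating to leave $L^2$ is the method of Bojarski \cite{Boj57}
and Meyers \cite{Mey63}. Bourgain \cite{Bou18} estimated products of singular
integrals and bounded multipliers by singling out a long step; see also
\cite{KimL19}. In those papers the perturbation is small, whereas we have only
$\kappa<1$, and we use nested balls in order to lose no constant in the other
factors. Comparing off-diagonal growth with the geometric decay of a series is
familiar from the study of inverse matrices \cite{DemMS84,Jaf90}. Separable
expansions of Green's functions of second-order equations were obtained in
\cite{BebH03} from the Caccioppoli inequality. Finally, we follow \cite{Bar16} in
regarding $E^L$ as the kernel of the Newton potential and in summing over dyadic
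scales near the diagonal.

Section~\ref{sec:dfn} fixes notation and recalls what we need about Fourier
multipliers. In Section~\ref{sec:newton} we derive the Neumann series, and in
Section~\ref{sec:off} we prove the main estimate, Theorem~\ref{thm:off}. In
Section~\ref{sec:fundamental} we state and prove Barton's theorem. The gradient
estimates of \cite[Sections~3 and~4]{Bar16} are neither used nor reproved.

\section{Definitions}\label{sec:dfn}

Fix integers $d\geq2$, $m\geq1$ and $N\geq1$. An \emph{array} is a family
$F=(F_\alpha)_{|\alpha|=m}$ of vectors in $\C^N$; an example is
$\nabla^mu=(\partial^\alpha u)_{|\alpha|=m}$. Vectors and arrays are regarded as
columns. They, and matrices, carry the Euclidean norm, and a star denotes the
conjugate transpose or the adjoint. We write $\langle f,g\rangle=\int_{\R^d}f^*g$
and $\|f\|_p=\|f\|_{L^p(\R^d)}$. The Banach space $\dot W^p_m$ consists of the
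functions $u$ with $\nabla^mu\in L^p(\R^d)$, modulo polynomials of degree less
than~$m$. The exponent conjugate to $p$ is~$p'$, and for $0\leq s<d/p$ we define
$p_s$ by
\begin{equation*}
d/p_s=d/p-s.
\end{equation*}

We let $\Ann(x_0,R)=B(x_0,2R)\setminus B(x_0,R)$. Multiplication by
$\1_{B(0,a)}$ is denoted by $\chi_a$, and $\chi_a^c=I-\chi_a$. The rank-one
operator $f\mapsto u\,\langle v,f\rangle$ is denoted by $u\otimes v$. Its kernel
is $u(x)v(y)^*$, and
\begin{equation}\label{eqn:rankone}
Y(u\otimes v)Z=(Yu)\otimes(Z^*v).
\end{equation}

\subsection{Elliptic operators}

The coefficients of $L$ form a measurable matrix $A(x)$ that acts on arrays. We
assume that there are constants $\lambda$, $\Lambda>0$ with
\begin{align}
\label{eqn:bounded}
|A(x)F|&\leq\Lambda|F|
&&\text{for a.e.\ $x$ and all arrays $F$},\\
\label{eqn:garding}
\re\langle\nabla^m\varphi,A\nabla^m\varphi\rangle
&\geq\lambda\|\nabla^m\varphi\|_2^2
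&&\text{for all }\varphi\in\dot W^2_m.
\end{align}
The operator with coefficients $A^*$ is called~$L^*$; it satisfies the same
hypotheses. For $F\in L^2$, the Newton potential $\Pi^LF\in\dot W^2_m$ is defined
by
\begin{equation}\label{eqn:newton}
\langle\nabla^m\varphi,A\nabla^m\Pi^LF\rangle=\langle\nabla^m\varphi,F\rangle
\qquad\text{for all }\varphi\in\dot W^2_m.
\end{equation}
It is unique by \eqref{eqn:garding}, and Lemma~\ref{lem:series} will show that it
exists.

Constants $C$ depend only on $d$, $m$, $N$, $\lambda$, $\Lambda$ and any
parameters displayed. (For Euclidean norms the dependence on $N$ is unavoidable,
as $N$ uncoupled copies of one equation show.)

\subsection{Fourier multipliers}\label{sec:multipliers}

Let $0\leq s<d$. By a \emph{multiplier of degree $-s$} we mean a Fourier
multiplier $Y$ whose matrix-valued symbol is smooth on $\R^d\setminus\{0\}$ and
homogeneous of degree~$-s$. We will use two classical facts.
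\begin{enumerate}
\item[(a)] $Y$ is convolution with a distribution that agrees on
$\R^d\setminus\{0\}$ with a smooth function $\Phi$, homogeneous of degree $s-d$.
See \cite[Theorems~7.1.16 and~7.1.18]{Hor90}.
\item[(b)] $Y$ is bounded from $L^p$ to $L^{p_s}$ if $1<p<\infty$ and $s<d/p$.
This is Mikhlin's theorem when $s=0$ and the Hardy--Littlewood--Sobolev
inequality when $s>0$. See \cite[Chapters~IV and~V]{Ste70}.
\end{enumerate}

For a multiindex $\gamma$ with $|\gamma|=m-s$, define a multiplier $J_\gamma$ of
degree $-s$, taking arrays to vectors, by
\begin{equation*}
\widehat{J_\gamma F}(\xi)=(i\xi)^\gamma\,
\frac{\sum_{|\beta|=m}\overline{(i\xi)^\beta}\,\widehat F_\beta(\xi)}
{\sum_{|\beta|=m}\xi^{2\beta}}.
\end{equation*}
Comparing symbols, we have that
\begin{equation}\label{eqn:J}
\partial^\mu J_\gamma=\partial^{\tilde\mu}J_{\tilde\gamma}
\qquad\text{whenever }\mu+\gamma=\tilde\mu+\tilde\gamma.
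\end{equation}
Let $QF=(J_\alpha F)_{|\alpha|=m}$. The symbol of $Q$ is the orthogonal
projection onto the arrays $((i\xi)^\alpha c)_{|\alpha|=m}$, $c\in\C^N$. Thus $Q$
is the orthogonal projection of $L^2$ onto $\{\nabla^mu:u\in\dot W^2_m\}$. Since
$Q=Q^*$, we also have $QF=\sum_{|\beta|=m}J_\beta^*F_\beta$.

\section{The Newton potential}\label{sec:newton}

In this section we will expand $\nabla^m\Pi^L$ in a series. Set
\begin{equation*}
t=\lambda/\Lambda^2,\qquad K=Q(I-tA)Q,\qquad T=t\sum_{n=0}^\infty K^nQ.
\end{equation*}

\begin{lem}\label{lem:series}
There are $\theta\in(0,1/2)$ and $\kappa\in(0,1)$, depending only on $d$, $m$,
$N$, $\lambda$ and~$\Lambda$, such that the following holds. Define conjugate
exponents $p^-<2<p^+$ by $d/p^\pm=d/2\mp\theta$. If $p^-\leq p\leq p^+$, then
$\|K\|_{L^p\to L^p}\leq\kappa$, and so $T$ is bounded on~$L^p$. On $L^2$ we have
$T=\nabla^m\Pi^L$.
\end{lem}

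\begin{proof}
Let $F\in L^2$ and $H=QF$. By \eqref{eqn:bounded} and \eqref{eqn:garding},
\begin{equation*}
\|KF\|_2^2\leq\|H-tAH\|_2^2\leq(1-2t\lambda+t^2\Lambda^2)\|H\|_2^2
\leq(1-\lambda^2/\Lambda^2)\|F\|_2^2.
\end{equation*}
By fact~(b), $K$ has norm at most $C$ on $L^{4/3}$ and on~$L^4$. The
Riesz--Thorin theorem now gives $\theta$ and~$\kappa$.

The array $TF$ lies in the range of~$Q$, so $tQATF=(I-K)TF=tQF$. Hence $TF$ is an
$m$th-order gradient and $ATF-F$ is orthogonal to all such gradients. This is
\eqref{eqn:newton}.
\end{proof}

We see from the series that $T=QT=TQ$, and that replacing $L$ by $L^*$ replaces
$T$ by~$T^*$.

If $p^-\leq p\leq p^+$, then $\Pi^L$ extends by continuity to a map
$L^p\to\dot W^p_m$ with $\nabla^m\Pi^L=T$. Let $F\in L^p$ and let
$|\gamma|=m-s$, where $0\leq s<d/p$. For $|\mu|=s$, formula \eqref{eqn:J} gives
\begin{equation*}
\partial^\mu J_\gamma TF=(QTF)_{\gamma+\mu}=(TF)_{\gamma+\mu}
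=\partial^\mu\partial^\gamma\Pi^LF.
\end{equation*}
Thus $J_\gamma TF\in L^{p_s}$ differs from $\partial^\gamma\Pi^LF$ by a polynomial
of degree less than~$s$. As in \cite{Bar16}, we normalize $\partial^\gamma\Pi^LF$
by requiring that it lie in $L^{p_s}$. With this convention,
\begin{equation}\label{eqn:normalized}
\partial^\gamma\Pi^LF=J_\gamma TF=\sum_{|\beta|=m}J_\gamma TJ_\beta^*F_\beta.
\end{equation}

\section{The Newton potential away from the diagonal}\label{sec:off}

In this section we will show that $T$ has a kernel between separated sets. Let
$X=L^{p^-}\cap L^{p^+}$, with $\|u\|_X=\max(\|u\|_{p^-},\|u\|_{p^+})$. Notice
that $\|u\|_p\leq\|u\|_X$ for $p^-\leq p\leq p^+$.

\begin{thm}\label{thm:off}
There are $u_i$, $v_i\in X$ such that
\begin{equation*}
\chi_{3/4}^c\,T\,\chi_{1/2}=\sum_{i=1}^\infty u_i\otimes v_i,
\qquad
\sum_{i=1}^\infty\|u_i\|_X\|v_i\|_X\leq C.
\end{equation*}
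\end{thm}

We begin with the corresponding statement for constant coefficients. It is the
usual separation of variables by Fourier series.

\begin{lem}\label{lem:gap}
Let $Y$ be a multiplier of degree $-s$, and let $1/4\leq a<b\leq1$. Then
$\chi_b^cY\chi_a=\sum_iu_i\otimes v_i$, where
\begin{equation*}
|u_i(x)|\leq c_i\,|x|^{s-d}\,\1_{\{|x|\geq b\}},\qquad
|v_i|\leq\1_{B(0,a)},\qquad
\sum_ic_i\leq C(Y)\,(b-a)^{-2d-1}.
\end{equation*}
\end{lem}

\begin{proof}
Let $\Phi$ be as in fact~(a). Choose $\eta\in C_c^\infty(B(0,(a+b)/2))$ with
$\eta=1$ in $B(0,a)$ and $|\nabla^j\eta|\leq C(b-a)^{-j}$ for $j\leq d+1$. If
$|x|\geq b$ and $y\in\supp\eta$, then $|x-y|\geq|x|(b-a)/2\geq(b-a)/8$.
Therefore the derivatives in $y$ of $\eta(y)\Phi(x-y)$ of order at most $d+1$ are
bounded by
\begin{equation*}
C(b-a)^{-d-1}|x-y|^{s-d}\leq C(b-a)^{-2d-1}|x|^{s-d}.
\end{equation*}
Expand this function of $y$ in a Fourier series on $[-\pi,\pi]^d$. For
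$|x|\geq b$ and $|y|<a$ we obtain
\begin{equation*}
\Phi(x-y)=\sum_{\nu\in\Z^d}\Phi_\nu(x)\,e^{-i\nu\cdot y},\qquad
|\Phi_\nu(x)|\leq\frac{C(b-a)^{-2d-1}}{(1+|\nu|)^{d+1}}\,|x|^{s-d}.
\end{equation*}
Take $u=\chi_b^c\Phi_\nu e$ and $v=\chi_a(e^{i\nu\cdot y}e)$, where $\nu$ runs over
$\Z^d$ and $e$ over the coordinate vectors.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:off}]
If $Y$ is bounded on both $L^{p^-}$ and $L^{p^+}$, let $\|Y\|$ be the larger of
its two norms. Because the exponents are conjugate, both $Y$ and $Y^*$ have norm
at most $\|Y\|$ on~$X$. For $a<b$, define
\begin{equation*}
[Y]_{a,b}=\inf\Bigl\{\sum_i\|u_i\|_X\|v_i\|_X:
\chi_b^cY\chi_a=\sum_iu_i\otimes v_i\Bigr\}.
\end{equation*}
This quantity is countably subadditive in~$Y$. If $a<b<c$, then
\begin{equation*}
\chi_c^cYZ\chi_a=(\chi_c^cY\chi_b)\,Z\chi_a+\chi_c^cY\,(\chi_b^cZ\chi_a),
\end{equation*}
and so by \eqref{eqn:rankone},
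\begin{equation}\label{eqn:product}
[YZ]_{a,c}\leq[Y]_{b,c}\,\|Z\|+\|Y\|\,[Z]_{a,b}.
\end{equation}

Let $1/2\leq a<b\leq3/4$. Lemma~\ref{lem:gap} with $s=0$ gives
$[Q]_{a,b}\leq C(b-a)^{-2d-1}$. The same bound holds for $(I-tA)Q$, since $I-tA$
is bounded and commutes with~$\chi_b^c$. Applying \eqref{eqn:product} at the
midpoint of $[a,b]$, we find that
\begin{equation*}
[K]_{a,b}\leq C(b-a)^{-2d-1}.
\end{equation*}
Now let $n\geq1$ and $a_j=1/2+j/(4n)$. Repeated use of \eqref{eqn:product} and of
the bound $\|K\|\leq\kappa$ yields
\begin{equation*}
[K^n]_{1/2,3/4}\leq\kappa^{n-1}\sum_{j=1}^n[K]_{a_{j-1},a_j}
\leq C\,n^{2d+2}\,\kappa^{n-1}.
\end{equation*}
This is summable in~$n$. Since $T=tQ+t\sum_{n\geq1}K^n$, we conclude that
$[T]_{1/2,3/4}\leq C$.
\end{proof}

\section{The fundamental solution}\label{sec:fundamental}

In this section we will prove the following theorem of Barton. Call a pair of
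integers $(s,q)$ \emph{admissible} if $0\leq s,q\leq\min(m,d/2)$ and $s+q<d$.
Derivatives are taken in the sense of distributions.

\begin{thm}\label{thm:main}
Suppose that $L$ has order $2m$ and satisfies \eqref{eqn:bounded} and
\eqref{eqn:garding}. There are a number $\varepsilon>0$, depending only on $d$,
$m$, $N$, $\lambda$ and~$\Lambda$, and a matrix
$E^L=(E^L_{j,k})\in L^1_{loc}(\R^d\times\R^d)$ for which the following statements
hold.

Let $(s,q)$ be admissible. Then $\nabla_x^{m-s}\nabla_y^{m-q}E^L$ is locally
square integrable away from the diagonal. Let $x_0\in\R^d$ and $0<4r<R$. If
$q<d/2$, then
\begin{equation}\label{eqn:far}
\int_{B(x_0,r)}\int_{\Ann(x_0,R)}
|\nabla_x^{m-s}\nabla_y^{m-q}E^L(x,y)|^2\,dx\,dy
\leq Cr^{2q}R^{2s}\Bigl(\frac rR\Bigr)^{\varepsilon}.
\end{equation}
If $q=d/2$, then for every $\sigma>0$,
\begin{equation}\label{eqn:far:critical}
\int_{B(x_0,r)}\int_{\Ann(x_0,R)}
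|\nabla_x^{m-s}\nabla_y^{m-q}E^L(x,y)|^2\,dx\,dy
\leq C(\sigma)\,r^{2q}R^{2s}\Bigl(\frac Rr\Bigr)^{\sigma}.
\end{equation}
For $|\gamma|=m-s$ and $|\delta|=m-q$,
\begin{equation}\label{eqn:symmetric}
\partial_x^\gamma\partial_y^\delta E^L_{j,k}(x,y)
=\overline{\partial_x^\gamma\partial_y^\delta\bigl[E^{L^*}_{k,j}(y,x)\bigr]}.
\end{equation}
If $s+q>0$, then $\nabla_x^{m-s}\nabla_y^{m-q}E^L\in L^1_{loc}(\R^d\times\R^d)$,
and whenever $1\leq p\leq2$, $p<d/(d-s-q)$ and $r>0$,
\begin{equation}\label{eqn:near}
\int_{B(x_0,r)}\int_{B(x_0,r)}
|\nabla_x^{m-s}\nabla_y^{m-q}E^L(x,y)|^p\,dx\,dy
\leq C(p)\,r^{2d+p(s+q-d)}.
\end{equation}

If $|p-2|<\varepsilon$, then $\nabla^m\Pi^L$ has a bounded extension to~$L^p$.
Moreover, the formula
\begin{equation}\label{eqn:represent}
\partial^\gamma\Pi^LF(x)=\sum_{|\beta|=m}\int_{\R^d}
\partial_x^\gamma\partial_y^\beta E^L(x,y)\,F_\beta(y)\,dy
\end{equation}
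holds, with absolutely convergent integrals,
\begin{enumerate}
\item[(i)] for a.e.\ $x\in\R^d$, if $|p-2|<\varepsilon$,
$m-d/p<|\gamma|\leq m-1$, and $F\in L^p\cap L^P_{loc}$ for some
$P>d/(m-|\gamma|)$;
\item[(ii)] for a.e.\ $x\notin\supp F$, if $|\gamma|=m$ and $F\in L^2$.
\end{enumerate}
\end{thm}

We will take $\varepsilon=\min(2\theta,\,2-p^-,\,p^+-2)$, so that the boundedness
of $\nabla^m\Pi^L$ is part of Lemma~\ref{lem:series}. In
Sections~\ref{sec:kernels} and~\ref{sec:near} we will define and estimate the
kernels that are to be the derivatives of~$E^L$. In Section~\ref{sec:primitive} we
will integrate them, and in Section~\ref{sec:represent} we will prove
\eqref{eqn:represent}.

\subsection{The kernels and their decay}\label{sec:kernels}

Let $(s,q)$ be admissible, let $|\gamma|=m-s$ and let $|\delta|=m-q$. Call
$p\in[p^-,p^+]$ \emph{suitable} if $s<d/p$ and $q<d/p'$. An integer less than
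$d/2$ is less than $d/2-\theta$, and $s$ and $q$ are not both equal to~$d/2$.
Hence the exponent
\begin{equation}\label{eqn:choice}
p=p^-\ \text{ if }s=d/2,\qquad p=p^+\ \text{ if }q=d/2,\qquad
p=2\ \text{ otherwise}
\end{equation}
is suitable. It also satisfies $p_s\geq2$.

Let $p$ be suitable. If $f$ and $g$ are bounded and vanish outside a ball of
radius~$\rho$, then by fact~(b),
$\|J_\gamma^*f\|_{p'}\leq C(p)\rho^{s+d/p'}\|f\|_\infty$ and
$\|J_\delta^*g\|_p\leq C(p)\rho^{q+d/p}\|g\|_\infty$. Thus
$T_{\gamma\delta}=J_\gamma TJ_\delta^*$ is defined on such functions,
independently of~$p$, and
\begin{equation}\label{eqn:local}
|\langle f,T_{\gamma\delta}\,g\rangle|
=|\langle J_\gamma^*f,TJ_\delta^*g\rangle|
\leq C\rho^{d+s+q}\|f\|_\infty\|g\|_\infty.
\end{equation}
By the Schwartz kernel theorem \cite[Theorem~5.2.1]{Hor90}, $T_{\gamma\delta}$ has
a unique distribution kernel $G_{\gamma\delta}=G^L_{\gamma\delta}$ on
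$\R^d\times\R^d$. From \eqref{eqn:J}, and from taking adjoints, we see that
\begin{gather}
\label{eqn:compatible}
\partial_x^\mu\partial_y^\nu G_{\gamma\delta}
\quad\text{depends only on $\gamma+\mu$ and $\delta+\nu$},\\
\label{eqn:adjoint}
G^L_{\gamma\delta}(x,y)=G^{L^*}_{\delta\gamma}(y,x)^*.
\end{gather}
The operator $\widetilde L$ with coefficients $A(x_0+Rx)$ satisfies
\eqref{eqn:bounded} and \eqref{eqn:garding} with the same constants. By
homogeneity of the multipliers,
\begin{equation}\label{eqn:scaling}
G^L_{\gamma\delta}(x_0+Rx,\,x_0+Ry)=R^{s+q-d}\,G^{\widetilde L}_{\gamma\delta}(x,y).
\end{equation}

\begin{lem}\label{lem:far}
Let $p$ be suitable, and let $\tau\in[p^-,p^+]$ satisfy $q<d/\tau$. Then, as
operators on bounded functions,
\begin{equation*}
\chi_1^c\,T_{\gamma\delta}\,\chi_{1/4}=\sum_iu_i\otimes v_i,\qquad
\sum_i\|u_i\|_{p_s}\|v_i\|_{\tau_q}\leq C(p,\tau).
\end{equation*}
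\end{lem}

\begin{proof}
We write
\begin{align*}
\chi_1^cJ_\gamma TJ_\delta^*\chi_{1/4}
&=(\chi_1^cJ_\gamma\chi_{3/4})\,TJ_\delta^*\chi_{1/4}
+\chi_1^cJ_\gamma\,(\chi_{3/4}^cT\chi_{1/2})\,J_\delta^*\chi_{1/4}\\
&\qquad+\chi_1^cJ_\gamma\chi_{3/4}^cT\,(\chi_{1/2}^cJ_\delta^*\chi_{1/4}).
\end{align*}
Expand the first and third parentheses by Lemma~\ref{lem:gap} and the second by
Theorem~\ref{thm:off}. By \eqref{eqn:rankone}, a summand $u\otimes v$ becomes,
in the three respective cases,
\begin{equation*}
u\otimes(\chi_{1/4}J_\delta T^*v),\qquad
(\chi_1^cJ_\gamma u)\otimes(\chi_{1/4}J_\delta v),\qquad
(\chi_1^cJ_\gamma\chi_{3/4}^cTu)\otimes v.
\end{equation*}
The maps $J_\gamma:L^p\to L^{p_s}$, $J_\delta:L^\tau\to L^{\tau_q}$,
$T:L^p\to L^p$ and $T^*:L^\tau\to L^\tau$ are bounded. This settles the second
case. In the other two cases $|v|\leq\1_{B(0,1)}$, and it remains only to check
the norm of~$u$. In the first case, $|x|^{s-d}\1_{\{|x|\geq1\}}\in L^{p_s}$
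because $p>1$. In the third, $|x|^{q-d}\1_{\{|x|\geq1/2\}}\in L^p$ because
$q<d/p'$.
\end{proof}

Thus $G_{\gamma\delta}(x,y)=\sum_iu_i(x)v_i(y)^*$ for $|x|>1$ and $|y|<1/4$.
Choose $p$ as in \eqref{eqn:choice}. If $q<d/2$, let $\tau=p^+$. If $q=d/2$, let
$d/\tau=(d+\sigma)/2$, where $0<\sigma\leq2\theta$. In either case $q<d/\tau$ and
$p_s$, $\tau_q\geq2$. By H\"older's inequality, for $r\leq1/4$,
\begin{equation*}
\|G_{\gamma\delta}\|_{L^2(\Ann(0,1)\times B(0,r))}
\leq\sum_i\|u_i\|_{L^2(\Ann(0,1))}\|v_i\|_{L^2(B(0,r))}
\leq C(\tau)\,r^{q+d/2-d/\tau}.
\end{equation*}
The exponent of $r$ is $q+\theta$ in the first case and $q-\sigma/2$ in the
second.

Now translate and dilate, using \eqref{eqn:scaling}. We find that
$G_{\gamma\delta}$ agrees off the diagonal with a locally square integrable
function $G^\circ_{\gamma\delta}$, which satisfies the bounds \eqref{eqn:far} and
\eqref{eqn:far:critical}. (The latter bound for small $\sigma$ implies it for
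all~$\sigma$.) Furthermore, if $g$ is bounded and vanishes outside $B(x_0,R/4)$,
then
\begin{equation}\label{eqn:separated}
T_{\gamma\delta}\,g(x)=\int G^\circ_{\gamma\delta}(x,y)\,g(y)\,dy
\qquad\text{for a.e.\ }x\notin B(x_0,R).
\end{equation}

\subsection{The kernels near the diagonal}\label{sec:near}

\begin{lem}\label{lem:near}
If $s+q>0$, then $G^\circ_{\gamma\delta}$ satisfies the bound \eqref{eqn:near},
and
\begin{equation*}
\langle f,T_{\gamma\delta}\,g\rangle
=\iint f(x)^*\,G^\circ_{\gamma\delta}(x,y)\,g(y)\,dx\,dy
\end{equation*}
for all bounded, compactly supported $f$ and~$g$. In particular,
$G_{\gamma\delta}=G^\circ_{\gamma\delta}\in L^1_{loc}(\R^d\times\R^d)$.
\end{lem}

\begin{proof}
For $0<\rho\leq r$, let
$\Sigma_\rho=\{(x,y):y\in B(x_0,r),\ \rho\leq|x-y|<2\rho\}$. Cover $B(x_0,r)$ by
at most $C(r/\rho)^d$ balls $B(y_i,\rho/10)$. If $(x,y)\in\Sigma_\rho$ and
$y\in B(y_i,\rho/10)$, then $x\in\Ann(y_i,3\rho/4)\cup\Ann(y_i,3\rho/2)$. The
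bounds just proven therefore give
$\iint_{\Sigma_\rho}|G^\circ_{\gamma\delta}|^2\leq C(r/\rho)^d\rho^{2s+2q}$.
Since $|\Sigma_\rho|\leq Cr^d\rho^d$, we have for $1\leq p\leq2$ that
\begin{equation*}
\iint_{\Sigma_\rho}|G^\circ_{\gamma\delta}|^p\leq Cr^d\rho^{d-p(d-s-q)}.
\end{equation*}
If $p<d/(d-s-q)$, we may sum over $\rho=2^{-j}r$, $j\geq0$, to obtain
\eqref{eqn:near}.

Next, tile $\R^d$ by cubes $S_i$ of diameter~$\rho$, and let $B_i$ be the ball of
radius $4\rho$ concentric with~$S_i$. By \eqref{eqn:separated},
\begin{equation*}
\langle f,T_{\gamma\delta}\,g\rangle
=\sum_i\langle\1_{B_i}f,\,T_{\gamma\delta}(\1_{S_i}g)\rangle
+\sum_i\int_{S_i}\int_{\R^d\setminus B_i}
f(x)^*\,G^\circ_{\gamma\delta}(x,y)\,g(y)\,dx\,dy.
\end{equation*}
Let $\rho\to0$. The first sum has $O(\rho^{-d})$ nonzero terms, so by
\eqref{eqn:local} it is $O(\rho^{s+q})$. The second sum tends to the full
integral, by dominated convergence and \eqref{eqn:near} with $p=1$.
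\end{proof}

\subsection{A common primitive}\label{sec:primitive}

If $2m<d$, then $(m,m)$ is admissible and we may simply take $E^L=G_{00}$. In
general we use the following elementary lemma, in which $\nu_+$ denotes the
componentwise positive part of~$\nu$.

\begin{lem}\label{lem:primitive}
Let $S\subset\N^n$ be finite. Suppose that the functions
$g_\nu\in L^1_{loc}(\R^n)$, $\nu\in S$, satisfy
$\partial^{(\mu-\nu)_+}g_\nu=\partial^{(\nu-\mu)_+}g_\mu$ for all $\mu$,
$\nu\in S$. Then there is an $E\in L^1_{loc}(\R^n)$ with $\partial^\nu E=g_\nu$
for all $\nu\in S$.
\end{lem}

\begin{proof}
Fix $\psi\in C_c^\infty(\R)$ with $\int\psi=1$. For a distribution $h$, let
$M_ih=\int\psi(x_i)\,h\,dx_i$, regarded as a distribution independent of~$x_i$.
Let $P_ih$ be the unique distribution with $\partial_iP_ih=h$ and $M_iP_ih=0$. By
uniqueness, $P_i$ commutes with $\partial_j$ for $j\neq i$, and
$P_i\partial_i=I-M_i$. Writing $P^\nu=P_1^{\nu_1}\cdots P_n^{\nu_n}$, we thus have
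\begin{equation*}
\partial^\mu P^\nu=P^{(\nu-\mu)_+}\partial^{(\mu-\nu)_+},\qquad
P_i^l\partial_i^l=I-\sum_{j=0}^{l-1}P_i^jM_i\partial_i^j.
\end{equation*}
On $L^1_{loc}$, the operator $P_i$ is the average against $\psi(z)\,dz$ of
integration in the $i$th variable from $z$ to~$x_i$, and $M_i\partial_i^j$ is
integration against $(-1)^j\psi^{(j)}$. Both preserve $L^1_{loc}$. Hence so do
$P^\nu$ and $P^\nu\partial^\nu=\prod_iP_i^{\nu_i}\partial_i^{\nu_i}$.

We induct on the size of~$S$, taking $E=0$ if $S$ is empty. Let $\nu\in S$, and
let $E_0\in L^1_{loc}$ satisfy $\partial^\mu E_0=g_\mu$ for
$\mu\in S\setminus\{\nu\}$. Put $E=E_0+P^\nu(g_\nu-\partial^\nu E_0)$. Then
$E\in L^1_{loc}$ and $\partial^\nu E=g_\nu$, while for $\mu\in S\setminus\{\nu\}$,
\begin{equation*}
\partial^\mu(E-E_0)=P^{(\nu-\mu)_+}
\bigl(\partial^{(\mu-\nu)_+}g_\nu-\partial^{(\nu-\mu)_+}g_\mu\bigr)=0.\qedhere
\end{equation*}
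\end{proof}

Apply the lemma with $n=2d$ to the entries of those kernels $G_{\gamma\delta}$ for
which $s+q>0$. Its hypotheses hold by Lemma~\ref{lem:near} and
\eqref{eqn:compatible}. We obtain a matrix $E^L\in L^1_{loc}(\R^d\times\R^d)$ with
\begin{equation}\label{eqn:E}
\partial_x^\gamma\partial_y^\delta E^L=G_{\gamma\delta}.
\end{equation}
The pair $(1,0)$ is admissible because $d\geq2$. Differentiating once more in $x$
and using \eqref{eqn:compatible}, we see that \eqref{eqn:E} also holds when
$s=q=0$. This proves \eqref{eqn:far}, \eqref{eqn:far:critical} and
\eqref{eqn:near}, and \eqref{eqn:symmetric} follows from \eqref{eqn:adjoint}.

\subsection{The representation formula}\label{sec:represent}

It remains to prove \eqref{eqn:represent}. Let $p^-\leq p\leq p^+$, let
$|\gamma|=m-s$ with $0\leq s<d/p$, and let $|\beta|=m$. Since $d/p<(d+1)/2$, the
pair $(s,0)$ is admissible. The exponent $p$ is suitable for it, and
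$T_{\gamma\beta}$ is bounded from $L^p$ to~$L^{p_s}$.

Let $B$ be a ball and let $4B$ be the concentric ball of four times the radius.
By \eqref{eqn:normalized} and \eqref{eqn:E}, it suffices to show that
\begin{equation}\label{eqn:goal}
T_{\gamma\beta}\,g(x)=\int G^\circ_{\gamma\beta}(x,y)\,g(y)\,dy
\qquad\text{for a.e.\ }x\in B,
\end{equation}
with absolute convergence, when $g\in L^p$ and either
\begin{enumerate}
\item[(i)] $s>0$ and $g\in L^P(4B)$ for some $P>d/s$, or
\item[(ii)] $g=0$ in $4B$.
\end{enumerate}

Apply Lemma~\ref{lem:far} to $L^*$, with $(\beta,\gamma)$ in place of
$(\gamma,\delta)$ and $(p',p)$ in place of $(p,\tau)$. By \eqref{eqn:adjoint} and
\eqref{eqn:scaling}, on $B\times(\R^d\setminus4B)$ we have
\begin{equation*}
G^\circ_{\gamma\beta}(x,y)=\sum_iv_i(x)u_i(y)^*,\qquad
\sum_i\|v_i\|_{p_s}\|u_i\|_{p'}<\infty.
\end{equation*}
Thus $|G^\circ_{\gamma\beta}(x,y)|\,|g(y)|$ is integrable over
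$B\times(\R^d\setminus4B)$. It is also integrable over $B\times4B$. This is
trivial in case~(ii), and in case~(i) it follows from H\"older's inequality and
\eqref{eqn:near} with the exponent $P'<d/(d-s)\leq2$.

Let $g_n$ be equal to $g$ where $|y|\leq n$ and $|g(y)|\leq n$, and zero
elsewhere. Formula \eqref{eqn:goal} holds for $g_n$, by Lemma~\ref{lem:near} in
case~(i) and by the adjoint of \eqref{eqn:separated} in case~(ii). As
$n\to\infty$, its left-hand side converges to $T_{\gamma\beta}\,g$ in $L^{p_s}$,
and its right-hand side converges in $L^1(B)$ by dominated convergence. This
proves \eqref{eqn:goal} and completes the proof of Theorem~\ref{thm:main}.\qed

\begin{thebibliography}{DemMS84}

\bibitem[Bar16]{Bar16}
A.~Barton, \emph{Gradient estimates and the fundamental solution for
higher-order elliptic systems with rough coefficients}, Manuscripta Math.
\textbf{151} (2016), 375--418; arXiv:1409.7600.

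\bibitem[BarD23]{BarD23}
A.~Barton and M.~J. Duffy, \emph{Gradient estimates and the fundamental solution
for higher-order elliptic systems with lower-order terms}, Adv. Nonlinear Stud.
\textbf{23} (2023), Paper No.~20220064; arXiv:2210.09207.

\bibitem[BebH03]{BebH03}
M.~Bebendorf and W.~Hackbusch, \emph{Existence of $\mathcal H$-matrix
approximants to the inverse FE-matrix of elliptic operators with
$L^\infty$-coefficients}, Numer. Math. \textbf{95} (2003), 1--28.

\bibitem[Boj57]{Boj57}
B.~V. Bojarski, \emph{Generalized solutions of a system of differential equations
of first order and of elliptic type with discontinuous coefficients}, Mat. Sb.
\textbf{43(85)} (1957), 451--503.

\bibitem[Bou18]{Bou18}
J.~Bourgain, \emph{On a homogenization problem}, J. Stat. Phys. \textbf{172}
(2018), 314--320.

\bibitem[ConGO17]{ConGO17}
J.~G. Conlon, A.~Giunti, and F.~Otto, \emph{Green's function for elliptic
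systems: existence and Delmotte--Deuschel bounds}, Calc. Var. Partial
Differential Equations \textbf{56} (2017), Paper No.~163; arXiv:1602.05625.

\bibitem[DemMS84]{DemMS84}
S.~Demko, W.~F. Moss, and P.~W. Smith, \emph{Decay rates for inverses of band
matrices}, Math. Comp. \textbf{43} (1984), 491--499.

\bibitem[GruW82]{GruW82}
M.~Gr\"uter and K.-O. Widman, \emph{The Green function for uniformly elliptic
equations}, Manuscripta Math. \textbf{37} (1982), 303--342.

\bibitem[HofK07]{HofK07}
S.~Hofmann and S.~Kim, \emph{The Green function estimates for strongly elliptic
systems of second order}, Manuscripta Math. \textbf{124} (2007), 139--172.

\bibitem[H\"or90]{Hor90}
L.~H\"ormander, \emph{The analysis of linear partial differential operators~I},
second ed., Springer, Berlin, 1990.

\bibitem[Jaf90]{Jaf90}
S.~Jaffard, \emph{Propri\'et\'es des matrices ``bien localis\'ees'' pr\`es de leur
diagonale et quelques applications}, Ann. Inst. H. Poincar\'e Anal. Non
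Lin\'eaire \textbf{7} (1990), 461--476.

\bibitem[KimL19]{KimL19}
J.~Kim and M.~Lemm, \emph{On the averaged Green's function of an elliptic
equation with random coefficients}, Arch. Ration. Mech. Anal. \textbf{234}
(2019), 1121--1166; arXiv:1804.10260.

\bibitem[LitSW63]{LitSW63}
W.~Littman, G.~Stampacchia, and H.~F. Weinberger, \emph{Regular points for
elliptic equations with discontinuous coefficients}, Ann. Scuola Norm. Sup. Pisa
(3) \textbf{17} (1963), 43--77.

\bibitem[Mey63]{Mey63}
N.~G. Meyers, \emph{An $L^p$-estimate for the gradient of solutions of second
order elliptic divergence equations}, Ann. Scuola Norm. Sup. Pisa (3)
\textbf{17} (1963), 189--206.

\bibitem[Ros13]{Ros13}
A.~Ros\'en, \emph{Layer potentials beyond singular integral operators}, Publ.
Mat. \textbf{57} (2013), 429--454.

\bibitem[Ste70]{Ste70}
E.~M. Stein, \emph{Singular integrals and differentiability properties of
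functions}, Princeton University Press, Princeton, NJ, 1970.

\end{thebibliography}

\end{document}
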